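\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\pgreedy}{\textsc{Perturbed-Greedy}}
\newcommand{\cgreedy}{\textsc{Calibrated-Greedy}}

\title{Online Budgeted Allocation with Small Bids and\\ One Large Bid Value per Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online budgeted allocation (AdWords) has optimal $(1-\frac1e)$-competitive algorithms in two cases: when all bids are small compared with the budgets, and when each agent has a single nonzero bid value. We study their common generalization. An agent may make arbitrary small bids, interleaved in any order with large bids of one value, which may equal its whole budget.

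We give a randomized algorithm whose competitive ratio tends to $\frac12(1+e^{-2})>0.567$ as the small bids shrink. The best previous guarantee we know for these instances is $0.530$, the ratio for general bids. If the large bids are at most a fraction $\rho$ of the budgets, our ratio tends to $1-\frac{\sinh\rho}{e\rho}$. The algorithm is greedy on randomly perturbed offers, with the perturbation functions chosen afresh for each item. We do not improve the bound for unrestricted bids.
\end{abstract}

\section{Introduction}

In online budgeted allocation, agents with budgets bid on items that arrive one at a time. Each item must be allocated on arrival, and an agent pays the sum of its winning bids, capped at its budget. Mehta, Saberi, Vazirani and Vazirani~\cite{MSVV07} obtained the optimal ratio $1-\frac1e$ for \emph{small bids}. Aggarwal, Goel, Karande and Mehta~\cite{AGKM11} obtained it for \emph{single bids}, where all nonzero bids of an agent are equal, by extending the \textsc{Ranking} algorithm of Karp, Vazirani and Vazirani~\cite{KVV90}. They observed that the two algorithms agree where the two cases overlap, and suggested that a unified solution might exist.

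Neither algorithm comes with its guarantee once the same agent makes bids of both kinds. This is the setting we consider.

\medskip
\noindent\textsc{\textbf{Online budgeted allocation with mixed bids:}} Agent $i$ has budget $B_i>0$ and bids $b_{ij}\in[0,B_i]$ on item $j$. A bid is \emph{small} if it is at most $\epsilon B_i$, and \emph{large} otherwise. An instance is \emph{$(\epsilon,\rho)$-mixed} if the large bids of each agent $i$ all have the same value, and that value is at most $\rho B_i$. Here $0<\epsilon\le\rho\le1$. The algorithm knows $\epsilon$, $\rho$ and the budgets, but need not know the large values in advance. The items and their order are fixed independently of its random choices.

\medskip
\noindent\textbf{Connection to the general problem:} For unrestricted bids, the greedy ratio $\frac12$ was first beaten by Huang, Zhang and Zhang~\cite{HZZ20}, who obtained $0.5016$. Chen, Huang and Sun~\cite{CHS24} raised this to $0.504$, and Huang, Patton, Yang and Zhao~\cite{HPYZ26} to $0.530$. Panigrahi and Zhang~\cite{PZ26} showed that $1-\frac1e$ cannot be attained.

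The main open question is the optimal ratio for unrestricted bids, and this paper falls short of answering it. Our bound is well above $0.530$, but it requires each agent to have only one large bid value. Appendix~\ref{app:limit} explains where this is used.

\subsection{Overview of the Result}

Mixed bids pose two difficulties. First, the worth of a large item to an agent depends on how much the agent spends on small items, and conversely. If offers depend on realized spending, winning a small item can make an agent lose a large one. This destroys the monotonicity on which the analysis of \textsc{Ranking} rests. Second, one item can be large for one agent and small for another, so the two kinds of items cannot be sold separately.

We let all interaction between an agent's bid sizes pass through \emph{expectations}, which depend only on the input. Each agent holds, for each bid size, a sequence of \emph{tickets} at random positions on the half-line. A ticket makes an offer determined by its position, and is used up when it wins. The functions that turn positions into offers are called a \emph{price list}.

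\begin{algorithm}[H]
\caption{\cgreedy}
For each agent and each (rounded) bid size, place ticket $t=1,2,\dots$ at an independent uniform position in $[t-1,t)$.\\
\ForEach{arriving item $j$}{
Compute shares $x_{ij}$ by water-filling (Definition~\ref{def:fill}).\\
Draw a price list from a distribution calibrated to these shares (Lemma~\ref{lem:calibrate}).\\
Give $j$ to the owner of the unused ticket with the highest positive offer, if there is one.
}
\end{algorithm}

\noindent\textbf{Remarks:} The first two steps of the loop look neither at the tickets nor at earlier outcomes. The offers are nonnegative combinations of the functions $r\mapsto(1-e^{(r-\tau)/x})^+$. For $\tau=x=1$ this is the perturbation function of~\cite{AGKM11}. The distribution of price lists comes from a separation argument, and we make no claim about running time.

\medskip
Let $\LP$ be the value of the standard linear relaxation, which is at least the offline optimum $\OPT$, and put
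\[
\Gamma_\rho=1-\frac{\sinh\rho}{e\rho},\qquad \Gamma_0=1-\frac1e .
\]

\begin{theorem}\label{thm:main}
On every $(\epsilon,\rho)$-mixed instance, the expected revenue of \cgreedy{} is at least $(\Gamma_\rho-12\epsilon^{1/3})\,\LP$. In particular, with no restriction on the size of the large bids, its competitive ratio is at least $\frac12(1+e^{-2})-12\epsilon^{1/3}$.
\end{theorem}

\subsection{Implications of the Result}

\noindent\textbf{Dependence on the large bids:} The gap between $\Gamma_\rho$ and $1-\frac1e$ is $\rho^2/(6e)+O(\rho^4)$. When $1/\rho$ is an integer, no deterministic algorithm beats $1-(1+\rho)^{-1/\rho}$, even with single bids~\cite{KP00}. That gap is linear in $\rho$. As $\epsilon\to0$ the ratios are as follows.

\begin{center}
\begin{tabular}{l|ccc}
 & $\rho=1$ & $\rho=1/2$ & $\rho=1/4$\\ \hline
Limit for deterministic algorithms & $0.5$ & $0.5556$ & $0.5904$\\
Theorem~\ref{thm:main} (rounded down) & $0.5676$ & $0.6165$ & $0.6282$
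\end{tabular}
\end{center}

\noindent\textbf{Markets with both kinds of agents:} Our loss arises only when one agent mixes the two kinds of bids. If different agents are of different kinds, the same algorithm is asymptotically optimal, even when they compete for the same items. The proof is in Appendix~\ref{app:market}.

\begin{corollary}\label{cor:market}
Suppose each agent is declared in advance either to make only small bids or to have a given single bid value. Then there is a $(1-\frac1e-12\epsilon^{1/3})$-competitive algorithm.
\end{corollary}

\subsection{Other Related Work}

The analysis of \pgreedy{} has been revisited by Albers and Schubert~\cite{AS21}, Vazirani~\cite{Vaz21} and Udwani~\cite{Udw21}. The last two study it for small bids and unknown budgets. Kapralov, Post and Vondr\'ak~\cite{KPV13} showed that for general bids no online algorithm beats $0.612$ relative to $\LP$.

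Computing a fractional solution and rounding it online is the approach of online correlated selection~\cite{FHTZ22,GHH21,BC21,HPYZ26} and of lossless online rounding~\cite{BNW23}. These are the closest works in method. Our calibration step plays the role of the multiway semi-OCS of Gao et al.~\cite{GHH21}.

Several ingredients of the proof are borrowed. Giving an agent many independently perturbed copies is from~\cite{AGKM11}. Lemma~\ref{lem:price} is a form of the standard monotonicity and threshold argument for \textsc{Ranking}~\cite{KVV90,BM08,DJK13}. Meeting many linear constraints by meeting each weighted combination of them is the minimax argument behind Blackwell's approachability theorem~\cite{Bla56}. The water-filling step follows the online primal-dual method~\cite{BJN07}, in the form used for concave returns by Devanur and Jain~\cite{DJ12}.

\medskip
\noindent\textbf{Roadmap:} Section~\ref{sec:prelim} defines tickets and price lists, and as a warm-up recovers the theorem of~\cite{AGKM11}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

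\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Statement}

There are $n$ agents, and the items are numbered $1,2,\dots$ in order of arrival. An agent $i$ who receives the set $S$ pays $\min(B_i,\sum_{j\in S}b_{ij})$. The benchmark is
\[
\LP=\max\Big\{\sum_{i,j}b_{ij}z_{ij}\ :\ z\ge0,\quad \sum_j b_{ij}z_{ij}\le B_i\ \ \forall i,\quad \sum_i z_{ij}\le1\ \ \forall j\Big\}.
\]
Put $\delta=\epsilon^{1/3}$. We assume $\delta<1/18$, since otherwise Theorem~\ref{thm:main} is trivial.

\begin{definition}[Sizes and counters]
The \emph{size} $a_{ij}$ of a bid is $b_{ij}/B_i$ if the bid is large or zero. For a positive small bid, it is the largest number of the form $\epsilon(1-\delta)^c$, $c=0,1,\dots$, that is at most $b_{ij}/B_i$. A \emph{counter} $k$ is a pair consisting of an agent and a positive size $a_k$. Item $j$ \emph{belongs} to counter $(i,a_{ij})$ for each $i$ with $a_{ij}>0$.
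\end{definition}

Thus $(1-\delta)b_{ij}\le B_ia_{ij}\le b_{ij}$. In a mixed instance each agent has at most one \emph{large} counter, that is, one of size above $\epsilon$.

\begin{definition}[Tickets and price lists]
Every counter has tickets $t=1,2,\dots$, with independent positions uniform in $[t-1,t)$. A \emph{price list} for item $j$ gives each counter $k$ a function $\psi_k:[0,\infty)\to[0,\infty)$. This function is continuous, nonincreasing, piecewise continuously differentiable and of bounded support. It is zero unless $j$ belongs to $k$.

In round $j$, an unused ticket of counter $k$ at position $r$ offers $\psi_k(r)$. The highest positive offer wins, with ties broken by a fixed order on the tickets. The winning ticket becomes used, and its counter receives the item. The \emph{price} $p_j$ is the winning offer, or $0$ if no offer is positive.
\end{definition}

Price lists may be random, but they are always drawn independently of the tickets and of one another. Let $N_k^j$ be the number of items that counter $k$ has received by the end of round $j$.

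\begin{definition}[Usage]
Let $c_k^j(r)$ be the probability that ticket $\lfloor r\rfloor+1$ of counter $k$ is used by the end of round $j$, given that its position is $r$. Put $C_k^j(\tau)=\int_0^\tau c_k^j(r)\,dr$.
\end{definition}

So $C_k^j(\tau)$ is the expected number of used tickets of $k$ at positions below $\tau$. Integrals without limits are over $r\in[0,\infty)$.

\subsection{Warm-up: Analysis of \pgreedy}

\begin{lemma}\label{lem:price}
Fix the price list $(\psi_k)$ of round $j$; the earlier lists may be random. Then
\begin{equation}\label{eq:paid}
\E p_j=\sum_k\int\psi_k\,(c_k^j-c_k^{j-1}),
\end{equation}
and for every counter $k$,
\begin{equation}\label{eq:floor}
\E p_j\ \ge\ \int(-\psi_k')\,(1-c_k^j).
\end{equation}
\end{lemma}

\begin{proof}
A ticket of $k$ at position $r$ wins round $j$ with probability $c_k^j(r)-c_k^{j-1}(r)$, and the price is then $\psi_k(r)$. Positions have density $1$, so \eqref{eq:paid} follows.

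For \eqref{eq:floor}, fix $r$ with $\psi_k(r)>0$, and let $t$ be the ticket of $k$ whose interval contains $r$. Fix all price lists and the positions of all other tickets. Let $p^-$ be the price of round $j$ in the run from which $t$ is deleted.

Wherever $t$ is placed, the set $A$ of unused tickets in the real run always contains the set $A^-$ of unused tickets in the run without $t$. Indeed, if $A\supseteq A^-$ before a round, then a winner from $A$ either lies outside $A^-$ or is also the winner from $A^-$. So the inclusion survives the round. Hence $p_j\ge p^-$.

Now place $t$ at $r$. If it is unused after round $j$, then it has affected no round, so $p^-=p_j\ge\psi_k(r)$. Since $p^-$ does not depend on the position of $t$, averaging gives
\[
1-c_k^j(r)\ \le\ \Pr[p^-\ge\psi_k(r)]\ \le\ \Pr[p_j\ge\psi_k(r)].
\]
Multiply by $-\psi_k'(r)$ and integrate. The right side becomes $\int_0^{\psi_k(0)}\Pr[p_j\ge z]\,dz\le\E p_j$.
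\end{proof}

To recover the theorem of~\cite{AGKM11}, make each offline vertex $u$ of weight $b_u$ a counter, and use $\psi_u(r)=b_u(1-e^{r-1})^+$ for every item adjacent to $u$. Only the first ticket ever makes a positive offer, so this is \pgreedy. Let $c_u$ be the final usage function. By \eqref{eq:paid}, the expected weight of the matching is
\[
\sum_u b_u\int_0^1c_u(r)\,dr=\sum_j\E p_j+\sum_u b_u\int_0^1e^{r-1}c_u(r)\,dr .
\]
For an edge $(u,j)$, inequality \eqref{eq:floor} gives $\E p_j\ge b_u\int_0^1e^{r-1}(1-c_u(r))\,dr$. The terms of $u$ and $j$ therefore add up to at least $(1-\frac1e)b_u$. Summing over an optimal matching gives the ratio $1-\frac1e$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $T,T_1,T_2,\dots$ be independent exponential random variables of mean $1$. They appear only inside expectations, and the algorithm never samples them. Integration by parts shows that for Lipschitz $f$ and $c\ge0$,
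\begin{equation}\label{eq:exp}
\E f(cT)-f(0)=c\,\E f'(cT).
\end{equation}

Suppose item $j$ is given shares $x_{ij}\ge0$ with $\sum_ix_{ij}\le1$, where $x_{ij}=0$ if $a_{ij}=0$, and the shares depend only on the input so far. For the counter $k=(i,a_{ij})$ write $x_{kj}=x_{ij}$. For all other counters write $x_{kj}=0$.

\begin{definition}[Ideal loads]
The ideal loads of counter $k$ and of agent $i$ after round $j$ are
\[
L_k^j=\sum_{l\le j}x_{kl}T_l,\qquad Y_i^j=\sum_{l\le j}a_{il}x_{il}T_l .
\]
\end{definition}

We omit the superscript for values after the last round. Note that $Y_i=\sum_k a_kL_k$, summed over the counters of $i$. These loads $L_k$ are independent, because an item belongs to at most one counter of each agent.

\subsection*{Overview of the proof}

The proof has three steps.

\begin{enumerate}
\item Price lists can be calibrated so that every counter does essentially as well as its ideal load, for all concave objectives at once (Lemma~\ref{lem:calibrate}).
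\item Only the large counter of an agent has a significant effect on the fluctuation of its spending. This lets us bound the unspent fraction of its budget by $\E P(Y_i)$, up to a small error, for one convex function $P$ (Lemma~\ref{lem:agent}).
\item Water-filling maximizes $\sum_iB_i(1-\E P(Y_i))$ online with ratio $\Gamma_\rho$ (Lemma~\ref{lem:fill}). By \eqref{eq:exp}, the exponential noise in the ideal loads costs nothing in this step.
\end{enumerate}

\subsection*{Formal proof}

Fix the tolerances $\gamma_j=\epsilon2^{-j}/n$. Let $\Delta_k^j$ be the sum of $\gamma_l$ over the rounds $l\le j$ with $x_{kl}>0$.

\begin{lemma}[Calibration]\label{lem:calibrate}
For each round $j$ there is a finitely supported distribution over price lists, depending only on the input up to item $j$, such that for all $k$, $j$ and $\tau\ge0$,
\begin{equation}\label{eq:invariant}
C_k^j(\tau)\ \ge\ \E\min(L_k^j,\tau)-\Delta_k^j .
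\end{equation}
\end{lemma}

\begin{proof}
We use induction on $j$; both sides are zero for $j=0$. Let $K$ be the finite set of counters with $x_k:=x_{kj}>0$. Counters outside $K$ will make no offers, so \eqref{eq:invariant} persists for them.

\smallskip
\emph{Reduction to one inequality.} For $k\in K$, the function $F_k(\tau)=\E\min(L_k^j,\tau)$ is bounded, nondecreasing and $1$-Lipschitz. So there is a finite set $G\subset[0,\infty)$ with the following property: for every $\tau\ge0$ and $k\in K$, some $g\in G$ has $g\le\tau$ and $F_k(\tau)\le F_k(g)+\gamma_j/2$.

For a price list $\Psi$ supported on $K$, let $v(\Psi)\in\mathbb R^{K\times G}$ have coordinates
\[
v_{k\tau}(\Psi)=C_k^j(\tau)-F_k(\tau)+\Delta_k^{j-1},
\]
where $C_k^j$ is computed with $\Psi$ used in round $j$. A random list produces the corresponding average of these vectors. Since $C_k^j$ is nondecreasing, it suffices to find a convex combination of them whose coordinates all exceed $-\gamma_j/2$.

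If there were none, the separating hyperplane theorem would give a nonzero $\lambda\ge0$ with
\[
\langle\lambda,v(\Psi)\rangle\le-\frac{\gamma_j}2\|\lambda\|_1<0\qquad\text{for all }\Psi .
\]
It is therefore enough to find, for each $\lambda\ge0$, one list with $\langle\lambda,v(\Psi)\rangle\ge0$.

\smallskip
\emph{The price list.} Given $\lambda$, define for $k\in K$
\[
\mu_k(r)=\sum_{\tau\in G}\lambda_{k\tau}\mathbf 1[r<\tau],\qquad
\psi_k(r)=\E\mu_k(r+x_kT)=\sum_{\tau\in G}\lambda_{k\tau}\big(1-e^{(r-\tau)/x_k}\big)^+ .
\]
This is a valid price list, and $\mu_k=\psi_k-x_k\psi_k'$ except at finitely many points. Using $\int(-\psi_k')=\psi_k(0)$, we obtain
\begin{align*}
\sum_\tau\lambda_{k\tau}C_k^j(\tau)=\int\mu_kc_k^j
={}&\int\psi_kc_k^{j-1}+x_k\psi_k(0)\\
&+\int\psi_k(c_k^j-c_k^{j-1})-x_k\int(-\psi_k')(1-c_k^j).
\end{align*}
Sum over $k\in K$. By Lemma~\ref{lem:price}, the terms on the second line contribute at least $(1-\sum_kx_k)\,\E p_j\ge0$.

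For the terms on the first line, the definition of $\psi_k$ gives
\[
\int\psi_kc_k^{j-1}=\sum_\tau\lambda_{k\tau}\,\E\,C_k^{j-1}\big((\tau-x_kT_j)^+\big),\qquad
x_k\psi_k(0)=\sum_\tau\lambda_{k\tau}\,\E\min(x_kT_j,\tau).
\]
Apply the induction hypothesis at the point $(\tau-x_kT_j)^+$, and use the identity
\[
\min(L,(\tau-z)^+)+\min(z,\tau)=\min(L+z,\tau)\qquad(L,z\ge0).
\]
The two terms add up to at least $\sum_\tau\lambda_{k\tau}(F_k(\tau)-\Delta_k^{j-1})$. Hence $\langle\lambda,v(\Psi)\rangle\ge0$.
\end{proof}

Let $\tilde N_k^j=\lfloor L_k^j+U\rfloor$, where $U$ is an independent uniform variable on $[0,1)$. This is the unbiased rounding of the ideal load.

\begin{corollary}\label{cor:convex}
For every integer $m\ge0$,
\begin{equation}\label{eq:count}
\E\min(N_k^j,m)\ge\E\min(L_k^j,m)-\Delta_k^j .
\end{equation}
If $\phi$ is convex and nonincreasing on the nonnegative integers and is eventually zero, then
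\begin{equation}\label{eq:convex}
\E\phi(N_k^j)\le\E\phi(\tilde N_k^j)+(\phi(0)-\phi(1))\Delta_k^j .
\end{equation}
\end{corollary}

\begin{proof}
The number of used tickets among the first $m$ is at most $\min(N_k^j,m)$ and has mean $C_k^j(m)$. This gives \eqref{eq:count}.

Since $m$ is an integer, $\E\min(\tilde N_k^j,m)=\E\min(L_k^j,m)$. So \eqref{eq:count} is inequality \eqref{eq:convex} for the function $(m-\cdot)^+$. A general $\phi$ equals $\sum_{m\ge1}w_m(m-\cdot)^+$, where $w_m=\phi(m-1)-2\phi(m)+\phi(m+1)\ge0$ and $\sum_m w_m=\phi(0)-\phi(1)$.
\end{proof}

We now pass from counters to agents.

\begin{definition}[The function $P_\rho$]
Let $W$ be uniform on $[-1,1]$. For $0\le\rho\le1$ and $y\ge0$, put
\[
P_\rho(y)=\E(1-y+\rho W)^+ .
\]
We write $P=P_\rho$ when $\rho$ is clear.
\end{definition}

The function $P_\rho$ is convex, nonincreasing and $1$-Lipschitz, with $P_\rho(0)=1$. It is nondecreasing in $\rho$, because its defining expression is convex and even in $\rho$. On $[0,2]$ we have $P_1(y)=(1-y/2)^2$. Finally, $\E(c-T)^+=c-1+e^{-c}$ for $c\ge0$, so
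\begin{equation}\label{eq:gamma}
\E P_\rho(T)=\E e^{-1-\rho W}=1-\Gamma_\rho .
\end{equation}

\begin{lemma}\label{lem:twopoint}
For real numbers $s,L\ge0$ and $0\le a\le\rho$,
\[
\E\big(1-s-a\lfloor L+U\rfloor\big)^+\le P_\rho(s+aL).
\]
\end{lemma}

\begin{proof}
Let $f$ be the fractional part of $L$. The variable $\lfloor L+U\rfloor-L$ equals $1-f$ with probability $f$, and $-f$ otherwise. The event $W>1-2f$ also has probability $f$. The conditional mean of $W$ is $1-f$ on this event and $-f$ on its complement. By Jensen's inequality, the left side is at most
\[
\E(1-s-aL-aW)^+=P_a(s+aL)\le P_\rho(s+aL).\qedhere
\]
\end{proof}

The next lemma assumes nothing about the correlation between the counters of an agent. Its error term is relative, which matters because the sum of the budgets may be far larger than $\LP$.

\begin{lemma}\label{lem:agent}
For every agent $i$, with sums taken over its counters,
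\[
\E\min\Big(1,\sum_ka_kN_k\Big)\ \ge\ (1-15\delta)\big(1-\E P(Y_i)\big)-\sum_ka_k\Delta_k .
\]
\end{lemma}

\begin{proof}
Let $X_k^j=\E L_k^j$, and let $s^j=\sum a_kX_k^j$, summed over the small counters of $i$. If the final value of $s^j$ is at most $2$, let $j^*$ be the last round. Otherwise let $j^*$ be the first round with $s^{j^*}\ge1$. In both cases $s:=s^{j^*}\le2$.

Until the last paragraph of the proof, all quantities refer to the end of round $j^*$. Let $y=\E Y_i^{j^*}$. Write $a,N,L,\tilde N,\Delta$ for the quantities of the large counter, and take them all to be zero if there is none.

\smallskip
\emph{Small counters.} For each small counter with $X_k>0$, put
\[
\theta_k=\sqrt{\delta/a_k}\ge1/\delta,\qquad m_k=\lceil X_k+\theta_k\rceil .
\]
We have $\mathrm{Var}(L_k)=\sum_{l\le j^*}x_{kl}^2\le X_k$, and $(z-\theta)^+\le z^2/(4\theta)$ for all real $z$. So \eqref{eq:count} gives
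\[
\E\min(N_k,m_k)\ \ge\ X_k-\frac{X_k}{4\theta_k}-\Delta_k\ \ge\ \Big(1-\frac\delta4\Big)X_k-\Delta_k .
\]
Define $S=\sum a_k\min(N_k,m_k)$ and $\eta=\sum a_k(m_k-X_k)$, with both sums over these counters. Their sizes are distinct numbers of the form $\epsilon(1-\delta)^c$, and $1-\sqrt{1-\delta}\ge\delta/2$. Hence
\[
\eta\le\sum\big(\sqrt{\delta a_k}+a_k\big)\le\frac{2\sqrt{\delta\epsilon}}{\delta}+\frac\epsilon\delta\le3\delta .
\]
Moreover $S\le s+\eta$ always, and
\begin{equation}\label{eq:small}
\E[s+\eta-S]\le\eta+\frac{\delta s}4+\sum_{k\text{ small}}a_k\Delta_k .
\end{equation}

\smallskip
\emph{Adding the large counter.} Since $S\le s+\eta$, in every outcome
\[
\Big(1-\sum_ka_kN_k\Big)^+\le(1-S-aN)^+\le(1-s-\eta-aN)^++(s+\eta-S).
\]
Put $Z=s+a\tilde N$, so that $\E Z=y$. If $a>0$, then \eqref{eq:convex} bounds the expectation of the first term on the right by $\E(1-Z-\eta)^++a\Delta$. If $a=0$, this bound is an equality. Next,
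\[
(1-Z-\eta)^++\eta\le(1-Z)^++\eta\,\mathbf 1[Z>1-\eta].
\]
Markov's inequality and $\eta\le\frac12$ give $\Pr[Z>1-\eta]\le2\min(1,y)$. Also $s\le2\min(1,y)$. Combining these facts with \eqref{eq:small} yields
\begin{equation}\label{eq:miss}
\E\Big(1-\sum_ka_kN_k\Big)^+\le\E(1-Z)^++7\delta\min(1,y)+\sum_ka_k\Delta_k .
\end{equation}

We claim that $\E(1-Z)^+\le\E P(Y_i)$, where $Y_i$ is the \emph{final} ideal load. If $j^*$ is not the last round, then $s\ge1$ and the left side is zero. If it is the last round, then $\E[Y_i\mid L]=s+aL$. Lemma~\ref{lem:twopoint} and Jensen's inequality then give
\[
\E(1-Z)^+\le\E P(s+aL)\le\E P(Y_i).
\]

\smallskip
\emph{The error is relative.} After round $j^*$, the left side of \eqref{eq:miss} can only decrease, while $y$ and the $\Delta_k$ can only increase. So we may return to final values. For $y>0$, the load $Y_i$ is a convex combination of the variables $yT_j$. By concavity,
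\[
\E\min(1,Y_i)\ge\E\min(1,yT)\ge\Big(1-\frac1e\Big)\min(1,y).
\]
Also $1-P(z)\ge1-P_1(z)\ge\frac34\min(1,z)$ for $z\ge0$. Thus $1-\E P(Y_i)\ge0.47\min(1,y)$. The middle term of \eqref{eq:miss} is therefore at most $15\delta(1-\E P(Y_i))$, which proves the lemma.
\end{proof}

It remains to choose the shares. Define
\[
\pi(y)=P(y)-\E P(y+T),\qquad h(y)=1-\Gamma_\rho-\E P(y+T).
\]
By \eqref{eq:exp}, $\pi(y)=-\E P'(y+T)$. So $\pi$ is nonnegative, continuous and nonincreasing, and $h'=\pi$. Together with \eqref{eq:gamma}, this gives
\begin{equation}\label{eq:split}
\pi(0)=\Gamma_\rho,\qquad h(0)=0,\qquad 1-P=h+(\Gamma_\rho-\pi).
\end{equation}

\begin{definition}[Water-filling]\label{def:fill}
When item $j$ arrives, define for each agent with $a_{ij}>0$
\[
o_{ij}(x)=B_ia_{ij}\,\E\,\pi\big(Y_i^{j-1}+a_{ij}xT_j\big).
\]
Choose the shares of these agents to maximize $\sum_i\int_0^{x_{ij}}o_{ij}(x)\,dx$, subject to $x_{ij}\ge0$ and $\sum_ix_{ij}\le1$.
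\end{definition}

Each $o_{ij}$ is a deterministic, continuous, nonincreasing function, so this is a concave program. Its optimality conditions give a number $\beta_j\ge0$ such that
\begin{equation}\label{eq:kkt}
o_{ij}(x_{ij})\le\beta_j\ \text{ for all }i,\qquad \sum_ix_{ij}\,o_{ij}(x_{ij})=\beta_j .
\end{equation}

\begin{lemma}\label{lem:fill}
$\displaystyle\sum_iB_i\big(1-\E P(Y_i)\big)\ge(1-\delta)\,\Gamma_\rho\,\LP$.
\end{lemma}

\begin{proof}
Put $\alpha_i=\Gamma_\rho-\E\pi(Y_i)\ge0$. Conditioning on $Y_i^{j-1}$ and applying \eqref{eq:exp} to $h$ gives
\[
B_i\,\E\big[h(Y_i^j)-h(Y_i^{j-1})\big]=B_ia_{ij}x_{ij}\,\E\pi(Y_i^j)=x_{ij}\,o_{ij}(x_{ij}).
\]
Sum over $i$ and $j$. By \eqref{eq:split} and \eqref{eq:kkt},
\begin{equation}\label{eq:dual}
\sum_iB_i\big(1-\E P(Y_i)\big)=\sum_j\beta_j+\sum_iB_i\alpha_i .
\end{equation}
Since $\pi$ is nonincreasing, for every $i$ and $j$ we have
\[
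\beta_j\ge B_ia_{ij}\,\E\pi(Y_i^j)\ge B_ia_{ij}(\Gamma_\rho-\alpha_i).
\]
Let $z$ be an optimal solution of the linear program. Multiply this inequality by $z_{ij}$ and sum over $i$ and $j$. Since $\sum_iz_{ij}\le1$ and $\sum_ja_{ij}z_{ij}\le1$, the right side of \eqref{eq:dual} is at least
\[
\Gamma_\rho\sum_{i,j}B_ia_{ij}z_{ij}\ge(1-\delta)\Gamma_\rho\LP .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Agent $i$ pays at least $B_i\min(1,\sum_ka_kN_k)$. Every bid is at most $\LP$, so the tolerances cost in total
\[
\sum_iB_i\sum_{k\text{ of }i}a_k\Delta_k\ \le\ \sum_j\gamma_j\sum_ib_{ij}\ \le\ \epsilon\,\LP .
\]
By Lemmas~\ref{lem:agent} and~\ref{lem:fill}, the expected revenue is at least
\[
\big((1-15\delta)(1-\delta)\Gamma_\rho-\epsilon\big)\LP\ \ge\ (\Gamma_\rho-12\delta)\LP ,
\]
where we used $\Gamma_\rho<0.64$ and $\epsilon\le\delta$. Finally, $\Gamma_\rho\ge\Gamma_1=\frac12(1+e^{-2})$.
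\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGKM11} G. Aggarwal, G. Goel, C. Karande and A. Mehta. Online vertex-weighted bipartite matching and single-bid budgeted allocations. SODA 2011.
\bibitem{AS21} S. Albers and S. Schubert. Optimal algorithms for online $b$-matching with variable vertex capacities. APPROX 2021.
\bibitem{BM08} B. Birnbaum and C. Mathieu. On-line bipartite matching made simple. SIGACT News, 2008.
\bibitem{Bla56} D. Blackwell. An analog of the minimax theorem for vector payoffs. Pacific J. Math., 1956.
\bibitem{BC21} G. Blanc and M. Charikar. Multiway online correlated selection. FOCS 2021.
\bibitem{BJN07} N. Buchbinder, K. Jain and J. Naor. Online primal-dual algorithms for maximizing ad-auctions revenue. ESA 2007.
\bibitem{BNW23} N. Buchbinder, J. Naor and D. Wajc. Lossless online rounding for online bipartite matching (despite its impossibility). SODA 2023.
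\bibitem{CHS24} Z. Chen, Z. Huang and E. Sun. Stochastic online correlated selection. FOCS 2024.
\bibitem{DJ12} N. Devanur and K. Jain. Online matching with concave returns. STOC 2012.
\bibitem{DJK13} N. Devanur, K. Jain and R. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. SODA 2013.
\bibitem{FHTZ22} M. Fahrbach, Z. Huang, R. Tao and M. Zadimoghaddam. Edge-weighted online bipartite matching. J. ACM, 2022.
\bibitem{GHH21} R. Gao, Z. He, Z. Huang, Z. Nie, B. Yuan and Y. Zhong. Improved online correlated selection. FOCS 2021.
\bibitem{HPYZ26} Z. Huang, K. Patton, P. Yang and J. Zhao. Online correlated exponential clocks. arXiv:2611.11133, 2026.
\bibitem{HZZ20} Z. Huang, Q. Zhang and Y. Zhang. AdWords in a panorama. FOCS 2020.
\bibitem{KP00} B. Kalyanasundaram and K. Pruhs. An optimal deterministic algorithm for online $b$-matching. Theoret. Comput. Sci., 2000.
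\bibitem{KPV13} M. Kapralov, I. Post and J. Vondr\'ak. Online submodular welfare maximization: greedy is optimal. SODA 2013.
\bibitem{KVV90} R. Karp, U. Vazirani and V. Vazirani. An optimal algorithm for on-line bipartite matching. STOC 1990.
\bibitem{MSVV07} A. Mehta, A. Saberi, U. Vazirani and V. Vazirani. AdWords and generalized online matching. J. ACM, 2007.
\bibitem{PZ26} D. Panigrahi and I. Zhang. The competitive ratio of online budgeted allocation is strictly smaller than $1-1/e$. arXiv:2610.41136, 2026.
\bibitem{Udw21} R. Udwani. Adwords with unknown budgets and beyond. arXiv:2110.00504, 2021.
\bibitem{Vaz21} V. Vazirani. Towards a practical, budget-oblivious algorithm for the Adwords problem under small bids. arXiv:2107.10777, 2021.
\end{thebibliography}

\appendix

\section{Markets with Both Kinds of Agents}\label{app:market}

We prove Corollary~\ref{cor:market}, starting with the reduction of~\cite{AGKM11}. Replace a single-bid agent of budget $B$ and bid $b$ by $\lfloor B/b\rfloor$ copies of budget $b$. If $B-b\lfloor B/b\rfloor$ is positive, add one more copy with that budget. Each copy bids its whole budget on every item that the agent bids on.

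Distributing the agent's items over its copies, largest copies first, preserves revenue. So the offline optimum does not decrease. Conversely, if the copies receive $m$ items in total, they pay at most $\min(B,mb)$, which is what the agent pays for the same items.

Run \cgreedy{} on the new instance with $P=P_0$, that is, $P(y)=(1-y)^+$. The bound $\rho$ on the large sizes was used only to apply Lemma~\ref{lem:twopoint}, and its conclusion now holds with $P_0$ for every agent. For a small-bid agent, $a=0$. For a copy, $s=0$ and $a=1$, and
\[
\E(1-\lfloor L+U\rfloor)^+=(1-L)^+ .
\]
The proof of Theorem~\ref{thm:main} therefore gives expected revenue at least $(\Gamma_0-12\epsilon^{1/3})\OPT$.

\section{Where the Single Large Value Is Used}\label{app:limit}

Lemma~\ref{lem:calibrate} holds for arbitrary bids, but it controls each counter separately and says nothing about their joint distribution. Lemma~\ref{lem:agent} needs no joint information because the small counters are concentrated, which leaves only one significant source of randomness per agent. With several large values, the joint distribution of the large counters affects the revenue by a constant factor, and our argument does not control it.

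The constant also cannot be raised by a better choice of $P$ in Lemma~\ref{lem:twopoint}. For $a=1$ and $s=L=y/2\le1$, its left side equals $(1-y/2)^2=P_1(y)$. Going beyond $\frac12(1+e^{-2})$ along these lines would require steering small items towards the outcomes in which the agent wins no large item.

\end{document}
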